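\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,tikz}
\newcommand{\rb}{\bar\rho}
\newcommand{\eb}{\bar\eta}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\re}{\,{\rm Re}\,}
\renewcommand{\thefootnote}{\alph{footnote}}

\begin{document}

\title{CKM Parameters from semi-leptonic $B$ Asymmetries without
Duality in the Double-Charm Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existing CKM constraints from the semi-leptonic asymmetries $a_{SL}^{d,s}$
assume quark-hadron duality for $b\to c\bar cq$ decays, where it is least
secure. We show that this contribution cancels exactly in one combination of
observables in each neutral $B$ system. The two combinations fix the apex of
the unitarity triangle uniquely, for arbitrary new physics in both dispersive
mixing amplitudes. In the U-spin limit all hadronic quantities can be
eliminated. We derive the resulting sum rule, prove that it is the only one,
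and give its symmetry-breaking correction. Measuring the apex this way needs
future experiments. The sum rule applies to present data: with a stated
allowance for U-spin breaking, and no calculation of $\Gamma_{12}$, it gives
$|a_{SL}^s|<4\times10^{-4}$, fifteen times tighter than the direct measurement.
\end{abstract}

\maketitle

The next generation of flavor experiments aims to observe CP violation in
$B_q$--$\bar B_q$ mixing ($q=d,s$). To make use of such an observation one
needs relations between the data and the CKM parameters that survive the
presence of new physics, and that cannot be upset by poorly understood strong
interaction effects.

A standard framework lets new physics change the dispersive amplitudes
$M_{12}^q$ at will, while the decay amplitudes and CKM unitarity are left
intact. Cahn and Worah \cite{CW} showed that the semi-leptonic asymmetry then
constrains the CKM parameters themselves, through
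$a_{SL}^d\simeq0.8\times10^{-2}\sin2\theta/r^2$, where $r^2e^{2i\theta}$ is the
ratio of $M_{12}^d$ to its Standard Model value. They named two weak points in
the calculation of the absorptive amplitude $\Gamma_{12}$: the bag factors, and
local quark-hadron duality. The analysis has since been refined and extended to
the $B_s$ \cite{LLNP,NLO,Botella,MEN}. The bag factors are known from the
lattice, and the complete next-to-next-to-leading order calculation gives
$a_{SL}^d=-(5.19\pm0.30)\times10^{-4}$ in the Standard Model, together with
constraints on the unitarity triangle from $a_{SL}^d$ and
$\Delta\Gamma_d/\Delta\Gamma_s$ \cite{NNLO}.

All of these results still assume duality. The concern is greatest for states
containing two charmed hadrons, whose threshold is only about 1.5~GeV below the
$B$ mass, and an error there is magnified because it spoils a GIM cancellation
\cite{AWB}. Jubb, Kirk, Lenz and Tetlalmatzi-Xolocotzi \cite{JKLT} found that
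violations compatible with the measured $\Delta\Gamma_s$ allow
\begin{equation}
-29\times10^{-4}<a_{SL}^d<16\times10^{-4}
\label{range}
\end{equation}
with no new physics at all. The ends of this range are reached by altering the
double-charm term alone. That term has not been tested much better since, as
the prediction for $\Delta\Gamma_s$ still has a 19\% error \cite{NNLO}.

In this paper we eliminate the double-charm term instead of estimating it. We
first obtain the apex $(\rb,\eb)$ of the unitarity triangle in closed form,
with this term and $M_{12}$ arbitrary in both $B$ systems. We then ask what can
be learned if no part of $\Gamma_{12}$ is calculated and only U-spin is used.
The answer is a single sum rule, which we apply to existing data.

We begin with the properties of $\Gamma_{12}$ that do not depend on duality.
Let $\lambda_x^q=V_{xq}^*V_{xb}$. The Hamiltonian for $b\to q$ transitions is
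\begin{equation}
{\cal H}_q=\lambda_c^qO_c+\lambda_u^qO_u+V_{uq}^*V_{cb}\,O_+
+V_{cq}^*V_{ub}\,O_-+{\rm h.c.}
\end{equation}
Here $O_\pm$ change charm by $\pm1$, and the penguin operators have been
absorbed in $O_c$ and $O_u$ using $\lambda_t^q=-\lambda_c^q-\lambda_u^q$. The
$O_i$ contain no weak phases. The amplitude $\Gamma_{12}^q$ is a sum of terms
$T_{ij}=\langle B_q|O_i\,\Pi\,O_j|\bar B_q\rangle$, each multiplied by its two
CKM factors, where $\Pi$ is the sum over all on-shell states. Conservation of
charm pairs $O_+$ only with $O_-$, and the product of their CKM factors is
$\lambda_u^q\lambda_c^q$. Hence we have the familiar form \cite{NLO}
\begin{equation}
\Gamma_{12}^q=-\left[(\lambda_c^q)^2\,\Gamma_{cc}^q
+2\lambda_c^q\lambda_u^q\,\Gamma_{uc}^q+(\lambda_u^q)^2\,\Gamma_{uu}^q\right],
\label{g12}
\end{equation}
with $\Gamma_{cc}=-T_{cc}$, $\Gamma_{uu}=-T_{uu}$ and
$2\Gamma_{uc}=-(T_{cu}+T_{uc}+T_{+-}+T_{-+})$. CP invariance of the strong and
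electromagnetic interactions gives
$T_{ij}=\langle\bar B_q|O_i^\dagger\,\Pi\,O_j^\dagger|B_q\rangle=T_{ji}^*$, so
the three coefficients are real. The interchange $d\leftrightarrow s$ maps the
states and operators of one system onto those of the other. Thus
$\Gamma_{xy}^d=\Gamma_{xy}^s$ in the U-spin limit $m_d=m_s$. Neither argument
involves an expansion in $\alpha_s$ or $1/m_b$.

Up to corrections of relative order $|\Gamma_{12}/M_{12}|^2$, the observables
are
\begin{equation}
\Delta m_q=2|M_{12}^q|,\qquad
\frac{\Delta\Gamma_q}{\Delta m_q}=-\re\frac{\Gamma_{12}^q}{M_{12}^q},\qquad
a_{SL}^q=\im\frac{\Gamma_{12}^q}{M_{12}^q},
\label{obs}
\end{equation}
and the phase $\phi_q=\arg[M_{12}^q/(\lambda_c^q)^2]$. This phase is measured
in $B_d\to\psi K_S$ and $B_s\to\psi\phi$, and equals $2\beta$ and $-2\beta_s$
respectively in the Standard Model.\footnote{The ambiguity
$\phi_q\to\pi-\phi_q$ has been resolved experimentally in both systems
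\cite{signs}. The small penguin shifts are determined from control channels
\cite{RF26}.}
From these we form one complex number for each system,
\begin{equation}
W_q\equiv(\Delta\Gamma_q-i\Delta m_q\,a_{SL}^q)\,e^{i\phi_q}
=2|\lambda_c^q|^2\left[\Gamma_{cc}^q+2\epsilon_q\Gamma_{uc}^q
+\epsilon_q^2\Gamma_{uu}^q\right],
\label{W}
\end{equation}
where $\epsilon_q=\lambda_u^q/\lambda_c^q$. The second form follows from
Eqs.~(\ref{g12}) and (\ref{obs}), since the factor in parentheses is
$-\Delta m_q\Gamma_{12}^q/M_{12}^q$. Both the magnitude and the phase of
$M_{12}^q$ have dropped out. Trading $M_{12}$ for measured quantities in this
way is due to earlier authors, in particular Botella {\it et al.}
\cite{Botella}, who used it to predict $a_{SL}^q$ from the calculated
coefficients (see also \cite{DHKY}, and \cite{KS} for the charm system).

The two $\epsilon_q$ are related by unitarity. Define
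\begin{equation}
\zeta=\rb-i\eb=Re^{-i\gamma},\qquad v=|V_{cd}V_{cb}|^2,\qquad
t=|V_{cd}/V_{cs}|^2=0.0534,
\end{equation}
so that $\epsilon_d=-\zeta$ and the Jarlskog invariant is $J=v\eb$.
Orthogonality of the first two rows of the CKM matrix gives
$\sum_{q=d,s}\lambda_u^q\lambda_c^{q*}=-|V_{ub}V_{cb}|^2$, or
$\epsilon_s=t\zeta-|V_{ub}/V_{cs}|^2$. The last term is real and is less than
$10^{-3}$ of the first in magnitude. We neglect it, and obtain
\begin{equation}
W_d=2v\left[\Gamma_{cc}^d-2\zeta\Gamma_{uc}^d+\zeta^2\Gamma_{uu}^d\right],
\qquad
W_s=\frac{2v}{t}\left[\Gamma_{cc}^s+2t\zeta\Gamma_{uc}^s
+t^2\zeta^2\Gamma_{uu}^s\right].
\label{Wds}
\end{equation}

\begin{figure}
\begin{tikzpicture}[scale=5.5,>=stealth]
\draw[->,gray] (-0.1,0)--(1.3,0) node[right,black]{Re};
\draw[->,gray] (0,-0.08)--(0,0.92) node[above,black]{Im};
\draw[->,thick] (0,0)--(1,0) node[midway,below]{$\Gamma_{cc}^d$};
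\draw[->,thick] (1,0)--(0.642,0.784)
  node[pos=0.4,right]{$-2\zeta\Gamma_{uc}^d$};
\draw[->,thick] (0.642,0.784)--(0.522,0.646)
  node[pos=0.2,above left]{$\zeta^2\Gamma_{uu}^d$};
\draw[->,very thick] (0,0)--(0.522,0.646) node[midway,above left]{$W_d/2v$};
\draw[dashed] (-0.05,0.646)--(1.2,0.646) node[right]{$Y_d/2v$};
\end{tikzpicture}
\caption{The complex $W_d$ plane for the benchmark of Eq.~(\ref{bench}). A
change in $\Gamma_{cc}^d$ moves the tip of $W_d$ along the dashed line. This
changes the phase of $W_d$, and with it $a_{SL}^d$, but not its height.}
\label{plane}
\end{figure}

Figure~\ref{plane} shows the first of these relations. The double-charm term
lies along the real axis, so it is absent from
\begin{equation}
Y_q\equiv\im W_q=\Delta\Gamma_q\sin\phi_q-\Delta m_q\,a_{SL}^q\cos\phi_q .
\label{Y}
\end{equation}
Using $\im\zeta=-\eb$ and $\im\zeta^2=-2\rb\eb$ in Eq.~(\ref{Wds}), we
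find\footnote{The cancellation can be checked against Eqs.~(2.38) and (2.40) of
Ref.~\cite{JKLT}. There a fractional change $\delta$ in $\Gamma_{cc}^s$ shifts
$\Delta\Gamma_s/\Delta m_s$ by $47.2\times10^{-4}\,\delta$ and $a_{SL}^s$ by
$-1.72\times10^{-4}\,\delta$. These cancel in $Y_s$ for $\tan\phi_s=-0.0365$,
which is the value implied by the CKM input of that paper.}
\begin{equation}
Y_d=4J\left(\Gamma_{uc}^d-\rb\,\Gamma_{uu}^d\right),\qquad
Y_s=-4J\left(\Gamma_{uc}^s+t\rb\,\Gamma_{uu}^s\right).
\label{Yds}
\end{equation}
These equations are linear in $J$ and $J\rb$. Their determinant is proportional
to $\Gamma_{uc}^s\Gamma_{uu}^d+t\,\Gamma_{uc}^d\Gamma_{uu}^s$, which does not
vanish because the calculated coefficients are positive. For $J\ne0$ there is
therefore exactly one solution,
\begin{equation}
\rb=\frac{\Gamma_{uc}^sY_d+\Gamma_{uc}^dY_s}
{\Gamma_{uu}^dY_s-t\,\Gamma_{uu}^sY_d},\qquad
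\eb=\frac{t\,\Gamma_{uu}^sY_d-\Gamma_{uu}^dY_s}
{4v\left(\Gamma_{uc}^s\Gamma_{uu}^d+t\,\Gamma_{uc}^d\Gamma_{uu}^s\right)}.
\label{apex}
\end{equation}
This is our main result. It holds for any $M_{12}^d$, $M_{12}^s$,
$\Gamma_{cc}^d$ and $\Gamma_{cc}^s$, and it assumes no flavor symmetry. It
needs no input from $|V_{ub}|$, $B\to\pi\pi$ or $B\to DK$, and has no discrete
ambiguity. Once the apex is known so is $\beta$, and the new physics phase
follows from $2\theta=\phi_d-2\beta$. Note that nothing has been wasted. As
$\Gamma_{cc}^q$ varies, $\re W_q$ takes every real value, so Eq.~(\ref{Yds}) is
all that these observables imply when the double-charm terms are unknown.

The coordinate $\rb$ is particularly clean. Let
$\kappa=\Gamma_{uc}^d/\Gamma_{uc}^s$ and $y=-Y_d/Y_s$. If
$h=\Gamma_{uu}/\Gamma_{uc}$ is the same in the two systems,
Eq.~(\ref{apex}) becomes
\begin{equation}
\rb=\frac1h\,\frac{\kappa-y}{\kappa+ty},
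\label{rho}
\end{equation}
in which $|V_{cb}|$ and the overall size of $\Gamma_{12}$ have also canceled.
For numerical illustration we use
\begin{equation}
(\rb,\eb)=(0.16,\,0.35),\qquad
\Gamma_{cc}^d:\Gamma_{uc}^d:\Gamma_{uu}^d=1:1.12:1.23 .
\label{bench}
\end{equation}
The ratios come from the coefficients tabulated in Ref.~\cite{JKLT}, which give
$h=1.10$ in both systems. We assign $h$ an error of $0.03$. The results of
Ref.~\cite{NNLO} imply that the calculated $\Delta\Gamma/\Delta m$ of the $B_d$
is $0.97\pm0.04$ times that of the $B_s$. Multiplying by
$m_{B_d}/(m_{B_s}\xi^2)$, with the lattice ratio $\xi=1.216\pm0.016$ used
there, gives the estimate $\kappa=0.64\pm0.03$. Differentiating
Eq.~(\ref{rho}),
\begin{equation}
\delta\rb=0.72\left(\frac{\delta\kappa}{\kappa}-\frac{\delta y}{y}\right)
-0.16\,\frac{\delta h}{h},
\label{err}
\end{equation}
so the calculable part of the theoretical error on $\rb$ is about $0.035$. The
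coordinate $\eb$ inherits the error on $\Gamma_{uc}$, now about 17\% and mostly
due to $1/m_b$ matrix elements, as well as that on $|V_{cb}|^2$.

We can now compare methods in the presence of duality violation. Suppose the
true coefficients are $1+\delta_{xy}$ times the calculated ones. We let
$\delta_{cc}^d$ and $\delta_{cc}^s$ be independent, and take $\delta_{uc}$ and
$\delta_{uu}$ common to both systems. (A difference between the systems enters
through $\kappa$ and $h$.) It follows from Eq.~(\ref{Yds}) that our method
returns the values
\begin{equation}
\rb\,'=\rb\,\frac{1+\delta_{uu}}{1+\delta_{uc}},\qquad
\eb\,'=\eb\,(1+\delta_{uc}),
\end{equation}
for $\delta$'s of any size. The established approach uses all three calculated
coefficients. Given the same $B_d$ data it amounts to solving $W_d=2vP(\zeta)$,
where $P$ is the first bracket in Eq.~(\ref{Wds}). One may also rescale the
coefficients to reproduce the measured $\Delta\Gamma_s$, in the spirit of
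Ref.~\cite{NNLO}. To first order the inferred apex then moves by
\begin{equation}
\delta\zeta=\frac{\delta_{cc}^d\Gamma_{cc}^d-2\zeta\,\delta_{uc}\Gamma_{uc}^d
+\zeta^2\delta_{uu}\Gamma_{uu}^d-nP}{dP/d\zeta},
\end{equation}
where $n=0$ without the rescaling and $n=0.98\,\delta_{cc}^s+0.02\,\delta_{uc}$
with it. At the benchmark, $P=0.522+0.646i$ and $dP/d\zeta=-1.846-0.861i$ in
units of $\Gamma_{cc}^d$. The shifts are listed in Table~\ref{shifts}.

\begin{table}
\caption{First-order shift $(\delta\rb,\delta\eb)$ of the inferred apex per
unit fractional error in each hadronic coefficient, at the benchmark of
Eq.~(\ref{bench}). The double-charm entries in the last row vanish to all
orders.}
\label{shifts}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Method & $\delta_{cc}^d$ & $\delta_{cc}^s$ & $\delta_{uc}$ & $\delta_{uu}$\\
\hline
$W_d$ & $(-0.44,-0.21)$ & $(0,0)$ & $(0.00,0.42)$ & $(0.08,-0.04)$\\
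$W_d/\Delta\Gamma_s$ & $(-0.44,-0.21)$ & $(0.36,-0.18)$ & $(0.00,0.42)$ &
$(0.08,-0.04)$\\
Eq.~(\ref{apex}) & $(0,0)$ & $(0,0)$ & $(-0.16,0.35)$ & $(0.16,0)$
\end{tabular}
\end{ruledtabular}
\end{table}

We consider three scenarios. First, let only the double-charm terms be wrong,
with a common $|\delta_{cc}|=0.5$, roughly what is needed to reach the ends of
Eq.~(\ref{range}). The two established methods misplace the apex by distances
of about $0.25$ and $0.20$, more than half of $R$. Equation~(\ref{apex}) is
unaffected.

Next, take the phase-space motivated pattern of Ref.~\cite{JKLT},
$(\delta_{cc},\delta_{uc},\delta_{uu})=(4\delta,\delta,0)$, with the value
$|\delta|=0.1$ allowed there. The three methods give displacements of $0.18$,
$0.12$ and $0.04$, so the bias is reduced by a factor of three or more.

Finally, let all the coefficients be wrong by a common factor. Our value of
$\rb$ is unaffected but our value of $\eb$ is not, whereas rescaling to
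$\Delta\Gamma_s$ protects both. If duality is accurate, that method therefore
gives the better $\eb$. A disagreement between the two would reveal an error in
the calculated $\Gamma_{12}$, or new physics in decays.

So far we have relied on the calculation of $\Gamma_{uc}$ and $\Gamma_{uu}$. We
now give this up as well, and use U-spin instead. U-spin is a well known tool
for extracting $\gamma$ from pairs of exclusive decays \cite{RF99} and for
relating direct CP asymmetries \cite{Uspin}, and we borrow the idea from there.
Multiplying Eq.~(\ref{Wds}) by suitable factors and taking imaginary parts, we
find
\begin{equation}
\im\!\left[W_d\,(e^{2i\gamma}+t)\right]=2vH_d,\qquad
\im\!\left[W_s\,(1+te^{2i\gamma})\right]=2vH_s,
\label{HH}
\end{equation}
where the same combination appears in both systems,
\begin{equation}
H_q=\left(\Gamma_{cc}^q-tR^2\,\Gamma_{uu}^q\right)\sin2\gamma
-2(1-t)R\,\Gamma_{uc}^q\sin\gamma .
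\label{H}
\end{equation}
To verify this, note that $\im[\zeta^k(e^{2i\gamma}+t)]$ equals $\sin2\gamma$,
$(1-t)R\sin\gamma$ and $-tR^2\sin2\gamma$ for $k=0,1,2$. The corresponding
values of $\im[\zeta^k(1+te^{2i\gamma})]$ are $t\sin2\gamma$,
$-(1-t)R\sin\gamma$ and $-R^2\sin2\gamma$.

Let $\chi=\arg(1+te^{2i\gamma})$. The two multipliers in Eq.~(\ref{HH}) have
equal moduli, and their phases are $2\gamma-\chi$ and $\chi$. We therefore
define
\begin{equation}
L_q=\Delta\Gamma_q\sin\psi_q-\Delta m_q\,a_{SL}^q\cos\psi_q,\qquad
\psi_d=\phi_d+2\gamma-\chi,\qquad\psi_s=\phi_s+\chi,
\end{equation}
so that $L_q=2vH_q/|1+te^{2i\gamma}|$. In the U-spin limit $H_d=H_s$, and we
obtain the sum rule
\begin{equation}
L_d=L_s .
\label{sum}
\end{equation}
It contains the mixing observables, the Cabibbo angle and $\gamma$, and nothing
else. It holds for arbitrary new physics in $M_{12}^{d,s}$ and for arbitrary
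U-spin symmetric violations of duality in all three channels.

There is no other such relation. Fix any $v>0$, $R>0$ and $\gamma$ with
$\sin\gamma\neq0$. In the U-spin limit Eq.~(\ref{Wds}) is a linear map from the
three real coefficients to the four real components of $(W_d,W_s)$. If
$W_d=W_s=0$, the real quadratic
$\Gamma_{cc}+2\epsilon\Gamma_{uc}+\epsilon^2\Gamma_{uu}$ vanishes at the four
distinct points $-\zeta$, $-\zeta^*$, $t\zeta$ and $t\zeta^*$, and so is
identically zero. The map is thus one-to-one and its image is three-dimensional.
The image lies in the three-dimensional space defined by Eq.~(\ref{sum}), so it
is all of that space. Any data obeying the sum rule can therefore be reproduced
with any $R$ and $v$. Apart from the Cabibbo angle, $\gamma$ is the only CKM
parameter that these observables and U-spin alone can constrain.

The corrections to Eq.~(\ref{sum}) can be written in closed form. Without loss
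of generality put $\Gamma_{cc}^d=\kappa(1+u_c)\Gamma_{cc}^s$ and
$\Gamma_{uu}^d=\kappa(1+u_u)\Gamma_{uu}^s$, with $\kappa$ defined as before.
The $\Gamma_{uc}$ terms cancel in $H_d/\kappa-H_s$. Since
$\sin\chi=t\sin2\gamma/|1+te^{2i\gamma}|$, we have
\begin{equation}
\frac{L_d}{\kappa}-L_s=u\,\sin\chi\;\frac{2v}{t}\,\Gamma_{cc}^s,\qquad
u=u_c-tR^2\,\frac{\Gamma_{uu}^s}{\Gamma_{cc}^s}\,u_u .
\label{broken}
\end{equation}
Here $tR^2\simeq0.008$, so $u$ is essentially the U-spin breaking in the
double-charm channel relative to that in the single-charm channel. Its
coefficient is fixed by data. From Eq.~(\ref{Wds}),
$\im(W_se^{i\gamma})/\sin\gamma=(2v/t)(\Gamma_{cc}^s-t^2R^2\Gamma_{uu}^s)$, and
$t^2R^2\simeq4\times10^{-4}$. With the values below this gives
$(2v/t)\Gamma_{cc}^s\simeq0.97\,\Delta\Gamma_s$.

Written as $\im[(W_d-tW_s)e^{2i\gamma}]=\im(W_s-tW_d)$, the sum rule can be
solved for $\gamma$, with at most two solutions modulo $\pi$ if $W_d\neq tW_s$.
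This is not a good way to measure $\gamma$. At the benchmark the two solutions
are only $13^\circ$ apart, and $u=0.01$ moves them by about $1^\circ$. It is
better to take $\gamma$ from tree-level decays and solve Eq.~(\ref{broken}) for
the $B_s$ asymmetry,
\begin{equation}
a_{SL}^s=\frac{\Delta\Gamma_s}{\Delta m_s}\tan\psi_s
+\frac{1}{\Delta m_s\cos\psi_s}\left(-\frac{L_d}{\kappa}
+u\sin\chi\,\frac{2v}{t}\,\Gamma_{cc}^s\right).
\label{as}
\end{equation}
This completes the known relation between $a_{SL}^s$ and $\tan\phi_s$
\cite{GNP}. That relation neglects the phase of $W_s$, which is as large as
$\phi_s$ itself has turned out to be. Equation~(\ref{as}) supplies the missing
phase from $B_d$ data.

We use $\gamma=(66\pm3)^\circ$ \cite{PDG}, the penguin-corrected phases
$\phi_d=(45.7\pm1.1)^\circ$ and $\phi_s=(-3.72\pm1.0)^\circ$ \cite{RF26}, and
the following averages, as quoted in Refs.~\cite{NNLO,LNR}:
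\begin{equation}
\begin{aligned}
\Delta m_d&=0.5065~{\rm ps}^{-1}, &
\Delta\Gamma_d&=(0.7\pm6.6)\times10^{-3}~{\rm ps}^{-1},\\
\Delta m_s&=17.766~{\rm ps}^{-1}, &
\Delta\Gamma_s&=(0.0781\pm0.0035)~{\rm ps}^{-1},\\
a_{SL}^d&=(-21\pm17)\times10^{-4}. &&
\end{aligned}
\end{equation}
Then $\chi=0.041\pm0.004$, $\psi_s=-0.024\pm0.018$ and
$\psi_d=(175.3\pm6.3)^\circ$. Because $\psi_d$ is close to $\pi$, the poorly
known $\Delta\Gamma_d$ has a small coefficient. Adding errors in quadrature,
including the product of those on $\Delta\Gamma_d$ and $\sin\psi_d$, we find
$L_d=(-10.1\pm12.5)\times10^{-4}~{\rm ps}^{-1}$ and
\begin{equation}
a_{SL}^s=\left[(-1.05\pm0.79)+\frac{0.57\pm0.70}{\kappa}+1.8\,u\right]
\times10^{-4}.
\end{equation}
In the U-spin limit this is $(-0.5\pm1.1)\times10^{-4}$. To allow for symmetry
breaking we assume $0.5\le\kappa\le1$, which brackets
$f_{B_d}^2/f_{B_s}^2\simeq0.68$, and $|u|\le0.3$. Throughout this range, at two
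standard deviations,
\begin{equation}
|a_{SL}^s|<4\times10^{-4}.
\label{bound}
\end{equation}
Even $|u|=1$ would raise the limit only to about $5\times10^{-4}$. The direct
measurement, $(-6\pm28)\times10^{-4}$ \cite{MEN}, allows values fifteen times
larger than Eq.~(\ref{bound}). The indirect ranges of Refs.~\cite{MEN,JKLT}
rest on the calculated $\Gamma_{12}$, and the narrower range of
Ref.~\cite{JKLT} also assumes the Standard Model $M_{12}$.
Equation~(\ref{bound}) needs neither. A measurement outside it could not be
blamed on new physics in $M_{12}$, or on a failure of duality that
approximately respects U-spin.

Two limitations of Eq.~(\ref{apex}) should be kept in mind. The first is that
it still needs duality for $\Gamma_{uc}$ and $\Gamma_{uu}$. These are dominated
by single-charm and charmless states, with thresholds about 3~GeV or more below
the $B$ mass. Double-charm states enter them only through penguin operators or
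$u\bar u\to c\bar c$ rescattering. The remaining assumption can be tested: the
ratio $\tau(B^+)/\tau(B_d)$ probes single-charm spectator effects at the same
order in $1/m_b$ \cite{LPR}, and the semi-inclusive asymmetries proposed in
Ref.~\cite{BBD} give access to the separate terms of Eq.~(\ref{g12}).

The second limitation is experimental, and present data give no useful
constraint on the apex. The Standard Model predictions of Ref.~\cite{NNLO}
correspond to $Y_d\simeq1.7\times10^{-3}~{\rm ps}^{-1}$ and
$Y_s\simeq-3.3\times10^{-3}~{\rm ps}^{-1}$. Errors of $2\times10^{-4}$ on
$a_{SL}^d$ and on $\Delta\Gamma_d/\Gamma_d$, of $10^{-5}$ on $a_{SL}^s$, and of
2~mrad on $\phi_s$ would each contribute about 5\% to $y$. By
Eq.~(\ref{err}) they would together give $\delta\rb\simeq0.07$. This precision
on $a_{SL}^d$ is projected for the upgraded LHCb, and that on $a_{SL}^s$ has
been suggested for FCC-ee \cite{MEN}. The error on $\Delta\Gamma_d$ would have
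to shrink by a factor of fifty.

To conclude, the CKM information in the semi-leptonic asymmetries does not
depend on the least reliable part of $\Gamma_{12}$. The combinations $Y_d$ and
$Y_s$ determine the apex of the unitarity triangle for any new physics in
$M_{12}^{d,s}$ and any value of the double-charm coefficients. In particular,
the duality violation that stretches the prediction for $a_{SL}^d$ to the ends
of Eq.~(\ref{range}) has no effect on the result. If no coefficient is
calculated, U-spin leaves exactly one relation among the mixing observables,
and it already restricts $a_{SL}^s$ far more strongly than the direct
measurement does.

\end{document}
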